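\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{rem}[df]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tm}{T_c^-}
\newcommand{\Tp}{T_c^+}
\renewcommand{\d}{\operatorname{d}}

\title{A short proof of the existence of $C^{1,1}$ strict subsolutions in discrete weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Zavidovique's theorem that a locally semi-concave cost has a $C^{1,1}$ critical subsolution which is strict wherever some critical subsolution is strict. Earlier proofs construct a continuous strict subsolution and then regularize it while preserving all its strict inequalities. We regularize first and average last. Strictness is then needed at only one pair of points at a time, and one bump function provides it. No twist condition is used.
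\end{abstract}

\section*{Introduction}

Critical subsolutions of class $C^1$ of the Hamilton--Jacobi equation were constructed by Fathi and Siconolfi \cite{FS}, and Bernard \cite{B07} improved their regularity to $C^{1,1}$. In discrete weak KAM theory, where a cost function takes the place of the Lagrangian (see \cite{BB,Z12,Z23}), the $C^{1,1}$ result is due to Zavidovique \cite{Z10}, under twist conditions. Bernard and Zavidovique \cite{BZ} later simplified the proof and removed these conditions. Our purpose is to simplify it further.

Let $M$ be a smooth, connected, complete Riemannian manifold with distance $\d$. The cost $c:M\times M\to\R$ is assumed locally semi-concave, meaning that near each point it reads in coordinates as a concave function plus a smooth one. It also satisfies two growth conditions.
\begin{enumerate}
\item \textbf{Uniform super-linearity}: to each $k\geqslant0$ corresponds a constant $C(k)$ with $c\geqslant k\d-C(k)$ on $M\times M$.
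\item \textbf{Uniform boundedness}: to each $R$ corresponds a constant $A(R)$ with $c\leqslant A(R)$ on $\{\d\leqslant R\}$.
\end{enumerate}
An \emph{$\alpha$-subsolution} is a function $u:M\to\R$, possibly discontinuous, such that
$$\forall (x,y)\in M\times M,\quad u(y)-u(x)\leqslant c(x,y)+\alpha .$$
It is \emph{strict at $(x,y)$} if the inequality is strict for this pair. We write $\alpha[0]$ for the least $\alpha$ admitting an $\alpha$-subsolution.\footnote{The admissible $\alpha$ include $C(0)$ and are bounded below by $-c(o,o)$, for any $o\in M$. They form a closed set: if $\alpha_k\to\alpha$ and $u_k$ is an $\alpha_k$-subsolution with $u_k(o)=0$, then $(u_k)$ is pointwise bounded and $\limsup u_k$ is an $\alpha$-subsolution.} As in \cite{Z10}, a function is called $C^{1,1}$ when it is differentiable with locally Lipschitz differential.

\begin{Th}\label{main}
There is a $C^{1,1}$ $\alpha[0]$-subsolution $u_1$ which is strict at every pair $(x,y)$ where some $\alpha[0]$-subsolution is strict.
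\end{Th}

The closest earlier proof is that of \cite{BZ}, which also gives density and smoothness statements that we do not address. It reaches Theorem \ref{main} in four stages. An average of four Lax--Oleinik transforms makes subsolutions continuous without loss of strictness. A series then gives a maximally strict continuous subsolution. Two operators built from Jensen transforms regularize it. Finally, to retain strictness, this regularization is run for two modified costs, defined by means of a ``leverage function'', and the results are averaged.

Our simplification is to take the series last. It is then enough, given any subsolution and \emph{one} pair where it is strict, to find a $C^{1,1}$ subsolution strict at that pair. An arbitrary $C^{1,1}$ function between $\Tp\Tm u$ and $\Tm u$ does this after at most one correction by a bump (Lemma \ref{onepair}). So we need no preliminary continuous strict subsolution, no modified cost, no approximation estimate and no Aubry set. Of Ilmanen's insertion lemma \cite{Il} we need only the plain form, rather than the refined one used in \cite{Z10}, and we prove it with a single envelope.

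The tools themselves are not new. Proposition \ref{LO} comes from \cite{Z12,Z10}. The use of Ilmanen's lemma in this problem is from \cite{Z10}, where it is credited to Cardaliaguet, and the bounds $\Tp\Tm u$ and $\Tm u$ appear in \cite{BZ}. Series of subsolutions go back to \cite{FS}. We reprove everything we use, apart from textbook facts.

The sections are arranged as follows:
\begin{itemize}
\item section \ref{known} establishes the semi-concavity of Lax--Oleinik transforms,
\item section \ref{insertion} proves the insertion lemma,
\item section \ref{existence} proves Theorem \ref{main},
\item section \ref{aubry}, which is not needed for Theorem \ref{main}, recovers the variant from \cite{Z10} in which the values on an Aubry set are prescribed.
\end{itemize}

\section{Known results}\label{known}

Adding a constant to $c$ preserves the hypotheses. We therefore assume $\alpha[0]=0$, and say \emph{subsolution} for $0$-subsolution.

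\begin{df}\rm
A real function $f$ on a convex open subset of $\R^n$ is \emph{$K$-concave} if $f-K|\cdot|^2$ is concave.
\end{df}

For fixed $K$, this property is local. It is preserved by translations, averages, addition of constants and real-valued infima.

A function is locally semi-concave if and only if, near each point, it is the infimum of a family of smooth functions bounded in $C^2$. Indeed, a concave function is the infimum of its supporting affine functions, whose slopes are locally bounded. Conversely, on a ball, the members of such a family are $K$-concave for a common $K$. This description shows that local semi-concavity does not depend on the chart, and survives multiplication by a smooth non-negative function.

The Lax--Oleinik operators are
$$\Tm u(y)=\inf_{x\in M}\big(u(x)+c(x,y)\big),\qquad \Tp u(x)=\sup_{y\in M}\big(u(y)-c(x,y)\big).$$
A subsolution satisfies $\Tp u\leqslant u\leqslant\Tm u$. \emph{Time reversal}, which replaces $c(x,y)$ by $c(y,x)$ and $u$ by $-u$, preserves the hypotheses and exchanges $\Tm u$ with $-\Tp u$.

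\begin{pr}\label{LO}
If $u$ is a subsolution, then $\Tm u$ and $-\Tp u$ are real-valued and locally semi-concave. If $u$ is also continuous, the extrema defining them are attained.
\end{pr}

\begin{proof}
By time reversal we need only treat $\Tm u$. Put $A=A(1)$, so that $A\geqslant c(y,y)\geqslant0$. Cutting a minimizing geodesic into pieces of length at most $1$ gives $u(y)-u(x)\leqslant A(\d(x,y)+1)$. By super-linearity,
$$u(x)+c(x,y)\geqslant u(y)+\d(x,y)-A-C(A+1).$$
For $x=y$ the left side is at most $u(y)+A$. Hence only the points $x$ with $\d(x,y)\leqslant 2A+C(A+1)$ matter in the infimum. For $y$ near a given $y_0$, it may thus be taken over a fixed closed ball $Q$, which is compact by completeness. This gives the last assertion.

Fix a chart around $y_0$, and cover $Q\times\{y_0\}$ by finitely many product charts in which $c$ is semi-concave. We obtain a constant $K$ and a ball around $y_0$ on which all the functions $u(x)+c(x,\cdot)$, $x\in Q$, are $K$-concave. So is their infimum $\Tm u$.
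\end{proof}

\section{More regularity: the smallest semi-concave majorant}\label{insertion}

The next statement is Ilmanen's lemma \cite{Il}. We localize it as in \cite{B10,BZ}. An envelope is also used in \cite{FZ}, where its regularity comes from the theorem of Kirchheim and Kristensen \cite{KK}. Here we simply compare the envelope with its own translates. This device is classical in obstacle problems, and we claim no novelty for it; see \cite{Kr} and \cite{ALM} for closely related arguments.

\begin{pr}\label{insert}
Let $\psi\leqslant\varphi$ be functions on $M$, with $\varphi$ and $-\psi$ locally semi-concave. Then some $C^{1,1}$ function $w$ satisfies $\psi\leqslant w\leqslant\varphi$.
\end{pr}

\begin{proof}
Take a locally finite smooth partition of unity $(\chi_i)$, each $\chi_i$ having compact support in a chart identified with $\R^n$. It suffices to find a $C^{1,1}$ function $w_i$ on $\R^n$ between $g=\chi_i\psi$ and $f=\chi_i\varphi$. Such a function vanishes where $\chi_i$ does, so it extends by zero to $M$, and $w=\sum w_i$ is as required.

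The functions $f$ and $-g$ are locally semi-concave with compact support, hence $K$-concave on $\R^n$ for some $K$. Set
$$w_i=\inf\{p:\R^n\to\R\ ;\ p\geqslant g\text{ and $p$ is $K$-concave}\}.$$
Then $g\leqslant w_i\leqslant f$ and $w_i$ is $K$-concave. For a fixed $h\in\R^n$, the function
$$p(x)=\tfrac12\big(w_i(x+h)+w_i(x-h)\big)+K|h|^2$$
is $K$-concave too. Since $-g$ is $K$-concave,
$$p(x)\geqslant\tfrac12\big(g(x+h)+g(x-h)\big)+K|h|^2\geqslant g(x).$$
Therefore $p\geqslant w_i$. Together with the $K$-concavity of $w_i$, this gives
$$\forall x,h\in\R^n,\quad |w_i(x+h)+w_i(x-h)-2w_i(x)|\leqslant 2K|h|^2 .$$
The mollifications of $w_i$ obey the same bound, so their gradients are $2K$-Lipschitz. They converge uniformly to $w_i$, which is thus $C^{1,1}$ by Ascoli's theorem.
\end{proof}

\section{Existence of $C^{1,1}$ strict subsolutions}\label{existence}

We first deal with a single pair of points.

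\begin{lm}\label{onepair}
Let $u$ be a subsolution, and put $\varphi=\Tm u$ and $\psi=\Tp\varphi$. There is a $C^{1,1}$ subsolution $w$ with $\psi\leqslant w\leqslant\varphi$. If $u$ is strict at a given pair $(x_0,y_0)$, then $w$ can be chosen strict at this pair.
\end{lm}

\begin{proof}
We have $u\leqslant\varphi$ and $\varphi(y)-c(x,y)\leqslant u(x)$ for all $x,y$. Hence $\varphi$ is a subsolution, and $\psi\leqslant u\leqslant\varphi$. By the definition of $\psi$, every function $w$ between $\psi$ and $\varphi$ satisfies
\begin{equation}\label{between}
w(y)-w(x)\leqslant\varphi(y)-\psi(x)\leqslant c(x,y).
\end{equation}
So $w$ is a subsolution, and it is strict at $(x,y)$ as soon as $w(y)<\varphi(y)$ or $w(x)>\psi(x)$. Propositions \ref{LO} and \ref{insert} provide such a $w$ of class $C^{1,1}$.

Suppose that $u$ is strict at $(x_0,y_0)$ and $w$ is not. Then $w(y_0)-w(x_0)>u(y_0)-u(x_0)$, so that
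$$w(y_0)>u(y_0)\geqslant\psi(y_0)\qquad\text{or}\qquad w(x_0)<u(x_0)\leqslant\varphi(x_0).$$
In the first case, since $w-\psi$ is continuous, there is a smooth bump $\eta$ with $0\leqslant\eta\leqslant w-\psi$ and $\eta(y_0)>0$. The function $w-\eta$ still lies between $\psi$ and $\varphi$, and is less than $\varphi$ at $y_0$. It is therefore strict at $(x_0,y_0)$. In the second case use $w+\eta$, where $0\leqslant\eta\leqslant\varphi-w$ and $\eta(x_0)>0$.
\end{proof}

Averaging now handles all pairs at once.

\begin{lm}\label{average}
Let $\V$ be a non-empty family of $C^{1,1}$ subsolutions. Some countable convex combination of its members is a $C^{1,1}$ subsolution, strict at every pair where a member of $\V$ is strict.
\end{lm}

\begin{proof}
The pairs where a given member of $\V$ is strict form an open set. Since $M\times M$ is second countable, there is a sequence $(v_k)$ in $\V$ whose open sets already cover the union of all of them. Let $(B_j)$ be a sequence of closed coordinate balls whose interiors cover $M$. Take weights $\lambda_k$ of sum $1$, proportional to
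$$2^{-k}\Big(1+\max_{j\leqslant k}\|v_k\|_{C^{1,1}(B_j)}\Big)^{-1}.$$
Then $v=\sum\lambda_kv_k$ converges in each $C^{1,1}(B_j)$, and
$$c(x,y)-v(y)+v(x)=\sum_k\lambda_k\big(c(x,y)-v_k(y)+v_k(x)\big).$$
The right side is non-negative, and it is positive whenever one $v_k$ is strict at $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V$ be the family of all $C^{1,1}$ subsolutions. By Lemma \ref{onepair}, it is non-empty, and wherever some subsolution is strict, so is a member of $\V$. Lemma \ref{average} gives $u_1$.
\end{proof}

\begin{rem}\rm
The insertion step cannot be bypassed at this level of generality. As observed in \cite{BZ}, the $0$-subsolutions of the cost $\varphi(y)-\psi(x)$ are, up to additive constants, the functions between $\psi$ and $\varphi$. On a compact manifold, Theorem \ref{main} therefore implies Proposition \ref{insert}.
\end{rem}

\section{Application: prescribed values on the Aubry set}\label{aubry}

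The same two lemmas give the relative statement found in section 4 of \cite{Z10}, again without twist conditions.

\begin{df}\rm
A subsolution $u$ \emph{calibrates} a sequence $(x_k)_{k\in\mathbb{Z}}$ if $u(x_{k+1})-u(x_k)=c(x_k,x_{k+1})$ for all $k$. The points $x_0$ of such sequences form the set $\A_u$, and the pairs $(x_0,x_1)$ form the set $\widehat\A_u$. We write $\widehat\A$ for the set of pairs $(x_0,x_1)$ taken from sequences calibrated by every subsolution.
\end{df}

\begin{Th}\label{relative}
For each subsolution $u$, there is a $C^{1,1}$ subsolution $v$ which equals $u$ on $\A_u$ and is strict outside $\widehat\A_u$.
\end{Th}

\begin{proof}
Let $\V$ consist of the $C^{1,1}$ subsolutions equal to $u$ on $\A_u$, and let $\varphi,\psi$ be as in Lemma \ref{onepair}. Along a sequence calibrated by $u$,
$$\varphi(x_k)\leqslant u(x_{k-1})+c(x_{k-1},x_k)=u(x_k)=u(x_{k+1})-c(x_k,x_{k+1})\leqslant\psi(x_k).$$
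So $\psi=u=\varphi$ on $\A_u$, and the functions given by Lemma \ref{onepair} belong to $\V$. Apply Lemma \ref{average} to get $v\in\V$, and let $E$ be the set of pairs where $v$ is not strict. No member of $\V$ is strict at a pair of $E$. By Lemma \ref{onepair}, neither is $u$.

We claim that each $(x,y)\in E$ has a successor $(y,z)\in E$. If not, then $x\neq y$, and $\Tp v(y)<v(y)$ because the supremum is attained. Choose a smooth bump $\eta$ with $0\leqslant\eta\leqslant v-\Tp v$ and $\eta(x)=0<\eta(y)$. The function $v-\eta$ lies between $\Tp v$ and $v$, so it is a subsolution, as in \eqref{between}. Since $v$ calibrates every sequence that $u$ does, $\Tp v=v$ on $\A_u$, and $\eta$ vanishes there. Thus $v-\eta$ belongs to $\V$ and is strict at $(x,y)$, a contradiction.

By time reversal, each pair of $E$ also has a predecessor in $E$. It therefore extends to a bi-infinite sequence whose consecutive pairs lie in $E$. This sequence is calibrated by $u$, so $E\subset\widehat\A_u$.
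\end{proof}

\begin{co}
The function $u_1$ of Theorem \ref{main} is strict outside $\widehat\A$.
\end{co}

\begin{proof}
A sequence calibrated by $u_1$ is calibrated by every subsolution, so $\widehat\A_{u_1}=\widehat\A$. By Theorem \ref{relative} some subsolution is strict outside this set. Hence $u_1$ is too.
\end{proof}

\end{document}
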